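# High Energy QCD at NLO in Any Dimension: Light-Cone Wave Function and JIMWLK Evolution to All Orders in ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soft light-cone wave function of a fast hadron and the next-to-leading order JIMWLK Hamiltonian are computed in $d=2-2\epsilon$ transverse dimensions, exactly in $\epsilon$ and at finite $N_c$. Earlier results keep full colour only at $\epsilon=0$, or reach order $\epsilon$ only for the planar dipole. The vacuum component of the wave function reproduces the known two-loop rapidity anomalous dimension to all orders in $\epsilon$. Assuming conformal symmetry at the critical dimension, we also obtain in closed form all terms cubic in the colour charges in the non-conformal part of the three-loop Hamiltonian.

## 1 Introduction and Summary

The gluon density of a hadron grows with energy until non-linear effects slow it down [1]. For a dilute projectile on a dense target, this is described by the Balitsky–JIMWLK equation [2,3],

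$$\frac{d\mathcal O}{dY}=-H\,\mathcal O,\qquad H=H^{LO}+H^{NLO}+\dots, \tag{1.1}$$

whose planar limit is the Balitsky–Kovchegov (BK) equation [2,4].

The NLO BK equation was completed in [5], following work on the quark loop [6]. The NLO Hamiltonian at finite $N_c$ was obtained in [7,8,9]. Lublinsky and Mulian [10] derived it from the light-cone wave function (LCWF) of the soft modes. Their calculation has since been extended to massive quarks [11], and to the full Fock-space evolution operator at order $g^2$ [12]. All of these are results for two transverse dimensions.

The next order makes the dependence on $d$ important. The three-loop equation is known in planar $\mathcal N=4$ theory [13]. QCD is conformal at a critical value $\epsilon_*=O(\alpha_s)$, so terms of order $\epsilon$ at one loop order determine the non-conformal terms at the next. This idea was applied to rapidity anomalous dimensions in [14] and to NLO BK in [15].

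The most advanced result of this kind is due to Brunello, Caron-Huot, Crisanti, Giroux and Smith [16]. They computed the two-loop BK kernel through order $\epsilon$ in the planar limit, and deduced the non-conformal part of the planar three-loop kernel. In the linear regime, NLO BFKL is available in general dimension [17]. To our knowledge, the full-colour non-linear Hamiltonian has not been computed away from $\epsilon=0$.

In this paper we remove both the planar limit and the expansion in $\epsilon$. We use the framework of [10] and obtain three results.

1. **The LCWF.** All components needed at NLO are given in coordinate space for general $d$ (section 3.4). They include the one-gluon state with two sources, whose coordinate form was left open in [10]. It turns out to be a contraction of the two-gluon state with the Weizsäcker–Williams field. The phase of the LCWF follows from adiabatic switching.
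2. **The Hamiltonian.** Our main result is $H^{NLO}$, eq. (4.6), exact in $\epsilon$ and $N_c$.
3. **Three loops.** Eq. (5.8) gives the non-conformal terms that act on three distinct Wilson lines. The dipole equation of [16] does not contain this kernel.

The first two results are direct calculations in dimensionally regularised perturbation theory. The third assumes conformal symmetry at $\epsilon_*$, as [16] does. It is not the full three-loop Hamiltonian: we do not compute the conformal part, and we do not reduce the two-line non-conformal terms to closed form.

Section 2 sets up the formalism. Section 3 computes the LCWF, and section 4 derives and checks the Hamiltonian. Section 5 treats three loops. Integrals and algebraic details are in the appendices.

## 2 Basics of JIMWLK in $d$ Dimensions

### 2.1 Light Cone Hamiltonian

We consider $SU(N_c)$ with $n_f$ massless quarks and $T_F=1/2$. Soft modes have $\Lambda<k^+<\Lambda e^{\delta Y}$. The same restriction applies to the momentum carried by an instantaneous exchange. Valence modes enter through their charge density,

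$$\rho^a(k)=\int_x e^{-ik\cdot x}\rho^a(x),\qquad [\rho^a(k),\rho^b(p)]=if^{abc}\rho^c(k+p). \tag{2.1}$$

We write $\int_x=\int d^dx$, $\int_k=\int d^dk/(2\pi)^d$ and $\nu=d/2$. States are normalised to the measure $[dk]=\frac{dk^+}{4\pi k^+}\frac{d^dk}{(2\pi)^d}$, and a parton has energy $E_k=k^2/2k^+$.

Gluons have $d$ polarisations. The spin matrices obey $\{\sigma^i,\sigma^j\}=2\delta^{ij}$, with $\mathrm{tr}_\sigma 1=2$. We take $1<d<3$ and define divergent transverse integrals by analytic continuation. Scaleless integrals vanish, which removes the self-contractions of quartic vertices. The coupling $g$ is bare.

For two partons with total momentum $k=p+q$, define

$$\xi=\frac{p^+}{k^+},\qquad \bar\xi=1-\xi,\qquad \eta=\xi\bar\xi,\qquad s=\bar\xi-\xi,$$
$$\kappa=\bar\xi p-\xi q,\qquad D=\bar\xi p^2+\xi q^2=\kappa^2+\eta k^2. \tag{2.2}$$

Their energy is $D/(2\eta k^+)$. The matrix elements are those of [10], rescaled to our normalisation.

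• ***Emission from the source***

$$\langle g^a_i(k)|H|0\rangle=-E_k\,u^i(k)\rho^a(k),\qquad u^i(k)=-2g\,k^i/k^2. \tag{2.3}$$

• ***Splitting*** (omitting the factor $(2\pi)^{d+1}\delta(k-p-q)$)

$$\langle g^b_i(p)g^c_j(q)|H|g^a_m(k)\rangle=2igf^{abc}V^m_{ij},\qquad V^m_{ij}=\kappa^m\delta_{ij}-\frac{\kappa^i\delta_{mj}}{\xi}-\frac{\kappa^j\delta_{mi}}{\bar\xi},$$
$$\langle q\bar q|H|g^a_m(k)\rangle=-\frac{g\,t^aG^m}{\sqrt\eta},\qquad G^m=\bar\xi\,(\sigma\cdot\kappa)\,\sigma^m-\xi\,\sigma^m(\sigma\cdot\kappa). \tag{2.4}$$

• ***Instantaneous exchange***

$$\langle g^b_i(p)g^c_j(q)|H|0\rangle=\frac{ig^2s}{k^+}f^{abc}\delta_{ij}\rho^a(k),\qquad \langle q\bar q|H|0\rangle=\frac{2g^2\sqrt\eta}{k^+}\,t^a\rho^a(k),$$
$$\langle g^a_i(k)|H|g^c_j(q)\rangle=ig^2f^{abc}\delta_{ij}\frac{k^++q^+}{(k^+-q^+)^2}\,\rho^b(k-q). \tag{2.5}$$

We also keep the instantaneous exchange between two sources,

$$H_C=\int[dl]\,\frac{2g^2}{l^+}\,\rho^b(-l)\rho^b(l)=\int[dl]\,E_l\,u(l)^2\rho^b(-l)\rho^b(l). \tag{2.6}$$

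### 2.2 Eikonal Scattering

The LCWF is an isometry $\Psi$ from valence states to valence and soft states. The evolved scattering matrix is $\Sigma=\Psi^\dagger\hat S\Psi$. A quark at $z$ is rotated by $S(z)$ and a gluon by $S^{ab}(z)$, where $St^aS^\dagger=S^{ab}t^b$.

Charges act as derivatives with respect to the Wilson lines, through $J^a_L\hat S=\hat S\rho^a$ and $J^a_R\hat S=\rho^a\hat S$. Thus

$$[J^a_L(x),J^b_L(y)]=if^{abc}J^c_L(x)\,\delta(x-y),\qquad [J^c_L(x),S^{ab}(z)]=if^{cad}S^{db}(z)\,\delta(x-z). \tag{2.7}$$

The generators $J_R$ obey these relations with the opposite sign and act on the second index of $S^{ab}$. A subscript $L$ or $R$ on a function of $\rho$ means that $\rho$ is replaced by $J_L$ or $J_R$. In every Hamiltonian, products of $J$ are symmetrised and all Wilson lines stand to their left.

### 2.3 LO JIMWLK Hamiltonian and Its Iteration

The Fourier transform of $k^i/k^2$ is $ie_i(X)$, where

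$$e_i(X)=\frac{\Gamma(\nu)X_i}{2\pi^\nu(X^2)^\nu},\qquad b^a_i(z)=\int_xe_i(z-x)\rho^a(x). \tag{2.8}$$

At LO the one-gluon component is $u^i(k)\rho^a(k)$, or $-2ig\,b^a_i(z)$ in coordinate space. The vacuum component is $1-\delta Y\,\mathcal W/2$, with $\mathcal W=\frac{g^2}{\pi}\int_l\rho^b(-l)\rho^b(l)/l^2$. This gives

$$H^{LO}=\frac{g^2}{2\pi}\int_zB^a_{L,i}B^a_{L,i},\qquad B^a_L=b^a_L-S^{ab}b^b_R,\qquad B^a_R=b^a_R-S^{ba}b^b_L. \tag{2.9}$$

Let $\Psi^{\rm ord}$ be the state built by repeating the LO step in infinitesimal rapidity slices, from hard to soft. Each slice is sourced by $\rho$ and by all harder gluons. By construction, $\Psi^{\rm ord}$ is an isometry and produces $\Sigma=e^{-\delta YH^{LO}}$. Its vacuum component is $e^{-\delta Y\mathcal W/2}$.

We need its one-gluon component at order $g^3$. Put $L=\ln(k^+/\Lambda)$. Harder slices supply $-(\delta Y-L)\mathcal W/2$ before the emission. Softer slices supply $-L\mathcal W/2$ after it, with the gluon's charge added to $\rho$. The gluon's self-interaction is scaleless, so

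$$\Psi^{\rm ord}_3=-\frac{\delta Y}{2}u^i\rho^a\mathcal W-\frac L2u^i[\mathcal W,\rho^a(k)]+\frac{2ig^3L}{\pi}f^{abc}\int_p\frac{q^i\rho^b(p)\rho^c(q)}{p^2q^2},$$

where $q=k-p$. Now split the last product into its commutator and anticommutator, and use (A.3):

$$\Psi^{\rm ord}_3=-\frac{\delta Y}{2}u^i\rho^a\mathcal W-\frac{ig^3L}{\pi}f^{abc}\int_p\frac{\{\rho^b(p),\rho^c(q)\}}{p^2}\Big(\frac{k^i}{k^2}-\frac{q^i}{q^2}\Big)-\frac{g^2N_c}{2\pi}\,c_\epsilon\Pi L\,u^i\rho^a. \tag{2.10}$$

Here

$$\Pi=\frac{\Gamma(\epsilon)\,(k^2)^{-\epsilon}}{(4\pi)^\nu},\qquad c_\epsilon=\frac{\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}. \tag{2.11}$$

The NLO Hamiltonian comes from the difference $\Psi-\Psi^{\rm ord}$.

## 3 The Light Cone Wave Function at NLO

### 3.1 Perturbation Theory and the Phase

The second-order energy shift due to (2.3) is exactly $-H_C$. Hence $H\Psi=0$ through order $g^3$, and no energy shifts have to be ordered among the charges.

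This equation leaves the freedom of a unitary rotation of the degenerate valence states. We fix it by switching on the coupling adiabatically, as appropriate for Wilson lines that start at $x^+=-\infty$. The adiabatic theorem [18] gives, once the dynamical phase is removed,

$$\Psi^\dagger\partial_g\Psi=0. \tag{3.1}$$

Let $\mathcal N_n$ be the vacuum component at order $g^n$, and $\Psi_n$ the remaining components at that order. At order $g^2$, (3.1) gives $\mathcal N_2=-\delta Y\mathcal W/2$. At order $g^4$ it reads

$$4\mathcal N_4+2\mathcal N_2^2+3\Psi_1^\dagger\Psi_3+\Psi_3^\dagger\Psi_1+2\Psi_2^\dagger\Psi_2=0.$$

Its anti-Hermitian part is

$$\mathcal N_4-\mathcal N_4^\dagger=-\tfrac12\big(\Psi_1^\dagger\Psi_3-\Psi_3^\dagger\Psi_1\big). \tag{3.2}$$

Three-parton components first enter $\Sigma$ at order $g^6$ and are not needed.

As in [10], we take $\delta Y$ large at fixed transverse variables. Corrections that fall as a power of $\Lambda/k^+$ or $k^+/(\Lambda e^{\delta Y})$ are dropped. They are integrable in $\ln k^+$, so they affect only the $\delta Y$-independent part of $\Sigma$.

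### 3.2 Two Parton States

Write the two-gluon state as $\frac12\int[dp][dq]\,\Psi^{bc}_{ij}\,|g^b_i(p)g^c_j(q)\rangle$. The two orders of successive emission give

$$u^i(p)u^j(q)\,\frac{E_q\,\rho^c(q)\rho^b(p)+E_p\,\rho^b(p)\rho^c(q)}{E_p+E_q}.$$

Adding the splitting and instantaneous terms, we find

$$\Psi^{bc}_{ij}=\tfrac12u^i(p)u^j(q)\{\rho^b(p),\rho^c(q)\}+4ig^2f^{abc}\rho^a(k)\,\Phi_{ij},\qquad \Phi=\Phi^s+\Phi^v, \tag{3.3}$$

$$\Phi^s_{ij}=\frac{p^iq^j(\bar\xi p^2-\xi q^2)}{2p^2q^2D},$$
$$\Phi^v_{ij}=\frac\eta D\Big(\frac{k^mV^m_{ij}}{k^2}-\frac s2\delta_{ij}\Big)=\frac{\eta}{k^2D}\Big(\frac{p^2-q^2}{2}\delta_{ij}-\frac{p^ik^j}{\xi}+\frac{k^iq^j}{\bar\xi}\Big). \tag{3.4}$$

Similarly, the quark pair has the wave function

$$-2g^2\sqrt\eta\;t^a\rho^a(k)\,\Xi,\qquad \Xi=\frac1D\Big(\frac{k^mG^m}{k^2}+2\eta\Big). \tag{3.5}$$

At $\xi=0$ we have $\Phi_{ij}=\frac{p^i}{p^2}\big(\frac{q^j}{2q^2}-\frac{k^j}{k^2}\big)$. Then (3.3) describes the LO emission of $p$ from the source and from the harder gluon. So $\Psi^{\rm ord}$ has the form (3.3), with $\Phi$ replaced by its value at $\xi=0$ for $\xi<\frac12$, and by its value at $\xi=1$ for $\xi>\frac12$.

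Subtracting this step function under the integral $\int d\xi/\eta$ gives the prescription

$$\int_+\frac{d\xi}{\eta}f\equiv\int_0^1d\xi\Big[\frac{f(\xi)-f(0)}{\xi}+\frac{f(\xi)-f(1)}{\bar\xi}\Big]. \tag{3.6}$$

In particular, (A.5) gives

$$T_{ij}(p,q)\equiv\int_+\frac{d\xi}\eta\,\Phi_{ij}=\ln\frac{p^2}{q^2}\Big[\frac{\delta_{ij}}{2k^2}+\frac{p^iq^j}{p^2q^2}-\frac{p^ik^j}{p^2k^2}-\frac{k^iq^j}{k^2q^2}\Big]. \tag{3.7}$$

### 3.3 One Gluon State

The one-gluon projection of $H\Psi=0$ gives

$$\Psi_3=-\tfrac12\delta Y\,u^i\rho^a\mathcal W+\Psi_>+\Psi_<+\Psi_q. \tag{3.8}$$

The first term is emission from the vacuum component. The other three are computed below.

• ***Absorption by the source***

One gluon $l$ of the pair (3.3) is absorbed. Put $q=k+l$, $\xi=k^+/q^+$ and $D'=\bar\xi k^2+\xi l^2$. Reorder the anticommutator in (3.3) as

$$\tfrac12\{\rho^a(k),\rho^b(l)\}=\rho^b(l)\rho^a(k)+\tfrac i2f^{abc}\rho^c(q).$$

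The first term cancels the action of $H_C$ on $\Psi_1$. We add the instantaneous term (2.5) with $q^+>k^+$ and obtain

$$\Psi_>=-\frac{ig^3f^{abc}}{\pi k^2}\int\frac{d\xi}{\bar\xi^2}\int_l\rho^b(-l)\rho^c(q)\Big[2l^j\Big(\Phi_{ij}(k,l)+\frac{k^il^j}{2k^2l^2}\Big)-(1+\xi)\frac{q^i}{q^2}\Big].$$

By (B.1), the double pole cancels:

$$\Psi_>=-\frac{ig^3f^{abc}}{\pi}\int_0^{1-e^{-L}}\frac{d\xi}{\bar\xi}\int_l\rho^b(-l)\rho^c(q)\Big[\frac{k^i}{k^2q^2}+\frac{(q^2-l^2)k^i-k^2q^i}{k^2q^2D'}\Big]. \tag{3.9}$$

• ***Merging***

The two gluons may instead merge. Together with the instantaneous term with $q^+<k^+$, this gives

$$\Psi_<=\frac{if^{abc}}{\pi k^2}\int_{e^{-L}}^{1-e^{-L}}d\xi\int_p\Big[\frac{g}{4\eta}V^i_{mn}\Psi^{bc}_{mn}+g^3\,\frac{2-\xi}{\xi^2\bar\xi}\,\frac{q^i}{q^2}\,\rho^b(p)\rho^c(q)\Big]. \tag{3.10}$$

The quark pair contributes

$$\Psi_q=-\frac{g^3T_Fn_f}{2\pi k^2}\,\rho^a(k)\int_0^1\frac{d\xi}{\eta}\int_p\mathrm{tr}_\sigma\big[G^{i\dagger}\Xi\big]. \tag{3.11}$$

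We now split each product of two charges into its anticommutator and commutator.

• ***Two $\rho$ part***

Use (B.2) and the symmetry $(p,\xi,b)\leftrightarrow(q,\bar\xi,c)$. The anticommutator part of (3.10) becomes

$$\frac{ig^3f^{abc}}{\pi k^2}\int d\xi\int_p\{\rho^b(p),\rho^c(q)\}\,\frac{q^i}{q^2}\Big[\frac{p\cdot q}{\xi p^2}+\frac1{2\eta}\Big].$$

The $\xi$ integral of the bracket is $L\,p\cdot k/p^2$. Insert $2p\cdot k=k^2+p^2-q^2$ and use the antisymmetry of $f^{abc}\{\rho^b(p),\rho^c(q)\}$ under $p\leftrightarrow q$. The result is exactly half of the second term in (2.10).

In (3.9), the integral $\int d\xi/(\bar\xi D')=[L+\ln(l^2/k^2)]/l^2$ supplies the other half. It also leaves the finite term

$$-\frac{ig^3f^{abc}}{2\pi}\int_l\{\rho^b(-l),\rho^c(q)\}\ln\frac{l^2}{k^2}\Big[\frac{k^i}{k^2l^2}-\frac{k^i}{k^2q^2}-\frac{q^i}{l^2q^2}\Big].$$

Contracting (3.7) with $l^j/l^2$ and using $2q\cdot l=q^2+l^2-k^2$ shows that this equals

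$$\frac{ig^3f^{abc}}{\pi}\int_l\{\rho^b(-l),\rho^c(k+l)\}\,\frac{l^j}{l^2}\,T_{ij}(k,l). \tag{3.12}$$

This relates two components of the LCWF in any dimension. In $d=2$ the corresponding relation between kernels of the Hamiltonian is known [8,10].

• ***One $\rho$ part***

The transverse loop integrals are evaluated in appendix B. In terms of

$$F(\xi)=\epsilon\int_0^\xi dy\,[y(1-y)]^{-1-\epsilon},\qquad F(1)=-2c_\epsilon,$$

they give

$$\frac{g^2\Pi}{2\pi}\,u^i\rho^a\,\big[N_c(A_1+A_2+A_3)-T_Fn_fA_q\big], \tag{3.13}$$

$$A_1=\int d\xi\,\eta^{-\epsilon}(2-\eta),\qquad A_2=\frac14\int\frac{d\xi}{\eta}\big[sF(\bar\xi)-\eta^{-\epsilon}\big],$$
$$A_3=-\frac14\int\frac{d\xi}{\eta}\big[(\xi/\bar\xi)^\epsilon+s\,\xi^{2\epsilon}F(\xi)\big],\qquad A_q=\int d\xi\,\eta^{-\epsilon}\Big(1-\frac{4\eta}{d}\Big).$$

Here $A_1$ and $A_2$ come from (3.10), and $A_3$ from (3.9), with the same limits of integration.

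Since $F(\xi)\simeq-\xi^{-\epsilon}$ at small $\xi$, the leading fractional powers cancel in each bracket at both endpoints. The cutoff therefore enters only through $L$, for every $\epsilon$. With $\psi$ the digamma function, appendix B gives

$$\frac{A_1}{c_\epsilon}=\frac{11-7\epsilon}{2(1-2\epsilon)(3-2\epsilon)},\qquad \frac{A_q}{c_\epsilon}=\frac{2(1-\epsilon)}{(1-2\epsilon)(3-2\epsilon)},$$
$$\frac{A_2}{c_\epsilon}=-\frac L2+\psi(1-2\epsilon)-\psi(1-\epsilon),$$
$$\frac{A_3}{c_\epsilon}=-\frac L2+\frac12\big[\psi(1-2\epsilon)-\psi(1-\epsilon)+\psi(1+\epsilon)-\psi(1)\big]. \tag{3.14}$$

The terms in $L$ reproduce the last term of (2.10). What remains is $\frac{g^2}{2\pi}c_\epsilon\Pi\,\gamma(\epsilon)\,u^i\rho^a$, where

$$\gamma(\epsilon)=\frac{N_c(11-7\epsilon)-4T_Fn_f(1-\epsilon)}{2(1-2\epsilon)(3-2\epsilon)}+\frac{N_c}{2}\big[3\psi(1-2\epsilon)-3\psi(1-\epsilon)+\psi(1+\epsilon)-\psi(1)\big]. \tag{3.15}$$

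### 3.4 The Final Result

Consider partons at $z,z'$ and a source at $x$. Define

$$X=z-x,\quad X'=z'-x,\quad Z=z-z',\quad R=\xi X+\bar\xi X',\quad M=\xi X^2+\bar\xi X'^2=R^2+\eta Z^2.$$

Let $I(v)$ be the regularised incomplete beta function,

$$I(v)=\frac{\Gamma(d)}{\Gamma(\nu)^2}\int_0^vdy\,[y(1-y)]^{\nu-1}.$$

By (A.1) and (A.2), the Fourier transforms of $-\Phi$ and $-\Xi$ are

$$\begin{aligned}\phi_{ij}={}&e_i(X)e_j(X')\Big[I\Big(\frac{\bar\xi X'^2}{M}\Big)-\frac12\Big]+\frac{s\,\eta^\nu\,\Gamma(d-1)}{8\pi^dM^{d-1}}\,\delta_{ij}\\&+I\Big(\frac{R^2}{M}\Big)\big[\eta\,e(Z)\cdot e(R)\,\delta_{ij}-\bar\xi\,e_i(Z)e_j(R)-\xi\,e_i(R)e_j(Z)\big],\end{aligned} \tag{3.16}$$

$$\chi=I\Big(\frac{R^2}{M}\Big)\big[\bar\xi\,\sigma\cdot e(Z)\,\sigma\cdot e(R)-\xi\,\sigma\cdot e(R)\,\sigma\cdot e(Z)\big]-\frac{\eta^\nu\,\Gamma(d-1)}{2\pi^dM^{d-1}}. \tag{3.17}$$

Tree-level splitting amplitudes in $d$ dimensions are also the starting point of [16]. We further define

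$$\tau_{ij}=\int_+\frac{d\xi}{\eta}\,\phi_{ij},\qquad \hat e_i(X)=-\frac{g^2}{8\pi^2}\,\gamma(\epsilon)\,\Gamma(-\epsilon)\,(\pi X^2)^\epsilon\,e_i(X). \tag{3.18}$$

The function $\tau$ changes sign under $(z,i)\leftrightarrow(z',j)$.

A colour index on $\phi$, $\chi$ or $\tau$ denotes integration against $\rho^a(x)$. The field $\hat b$ is (2.8) with $e\to\hat e$. A prime on $b$, $B$ or $S$ means that the argument is $z'$. The LCWF is then

$$\begin{aligned}\Psi_{gg}&=-2g^2\{b^b_i,b'^c_j\}-4ig^2f^{abc}\phi^a_{ij},\\ \Psi_{q\bar q}&=2g^2\sqrt\eta\;t^a\chi^a,\\ \Psi_g&=\Psi_g^{\rm ord}-2ig\,\hat b^a_i-\frac{g^3}{\pi}f^{abc}\int_{z'}\{b'^b_j,\tau^c_{ij}\}.\end{aligned} \tag{3.19}$$

The vacuum component is given in section 4.2.

## 4 The Next to Leading Order JIMWLK Hamiltonian

The difference $\Psi-\Psi^{\rm ord}$ contains no large logarithm. Its overlaps involve one integral over the overall rapidity, so at order $g^4$

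$$\Sigma=e^{-\delta YH^{LO}}+\delta Y\big(\Sigma_{gg}+\Sigma_{q\bar q}+\Sigma_g+\Sigma_v\big)+O(\delta Y^0).$$

This proves that the $\delta Y^2$ terms are the iteration of $H^{LO}$ for all $d$. The sum in parentheses is $-H^{NLO}$.

### 4.1 Real Contributions

For two partons, the longitudinal measure is $\delta Y(4\pi)^{-2}d\xi/\eta$. Inserting (3.19) gives

$$\Sigma_{gg}=\frac{g^4}{2\pi^2}\int_{z,z'}S^{bb'}S'^{cc'}\Big[if^{abc}\tau^a_{L,ij}b^{b'}_{R,i}b'^{c'}_{R,j}-if^{a'b'c'}b^b_{L,i}b'^c_{L,j}\tau^{a'}_{R,ij}+f^{abc}f^{a'b'c'}\int_+\frac{d\xi}{\eta}\phi^a_{L,ij}\phi^{a'}_{R,ij}\Big], \tag{4.1}$$

$$\Sigma_{q\bar q}=\frac{g^4n_f}{4\pi^2}\int_{z,z'}\mathrm{tr}\big[t^bSt^aS'^\dagger\big]\int_0^1d\xi\;\mathrm{tr}_\sigma\big[\chi^a_L\chi^{b\dagger}_R\big], \tag{4.2}$$

$$\Sigma_g=\frac{g^2}{\pi}\int_zS^{aa'}\big[\hat b^a_{L,i}b^{a'}_{R,i}+b^a_{L,i}\hat b^{a'}_{R,i}\big]-\frac{ig^4}{\pi^2}\int_{z,z'}S^{aa'}\big[f^{abc}b'^b_{L,j}\tau^c_{L,ij}b^{a'}_{R,i}-f^{a'bc}b^a_{L,i}b'^b_{R,j}\tau^c_{R,ij}\big]. \tag{4.3}$$

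The dagger on $\chi$ acts on spin indices.

### 4.2 Virtual Contributions

Write the vacuum component as $\mathcal N=e^{-\delta Y\mathcal W/2}+\delta Y\,\Delta$. Then $\Sigma_v$ represents $\hat S\Delta+\Delta^\dagger\hat S$.

Both $\Psi$ and $\Psi^{\rm ord}$ are normalised. Hence $\Delta+\Delta^\dagger$ is minus the real terms at $S=1$, with the outgoing charges multiplied to the left of the incoming ones.

The cubic terms leave commutators. Denoting symmetrised products by $(\dots)_s$, they are proportional to

$$\int_{z,z'}f^{abc}\Big(\big[(b^b_ib'^c_j)_s,\tau^a_{ij}\big]-2\big[b^b_i,(b'^c_j\tau^a_{ij})_s\big]\Big)=-2\int_{z,z'}f^{abc}\big([b^b_i,b'^c_j]\,\tau^a_{ij}\big)_s.$$

This vanishes, because $f^{abc}[b^b_i,b'^c_j]$ is even and $\tau$ is odd under $(z,i)\leftrightarrow(z',j)$.

The anti-Hermitian part follows from (3.2). The overlap $\Psi_1^\dagger\Psi_3^{\rm ord}$ is Hermitian: it is a sum of terms proportional to $\mathcal W^2$ and of expectation values of the Hermitian operator $\mathcal W$ with the gluon's charge included. The $\hat b$ term is also Hermitian.

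Only the last term of (3.19) remains. Its overlap with $\Psi_1$ has the anti-Hermitian part $-\delta Yg^4\Theta/\pi^2$, where

$$\Theta=\int_{z,z'}if^{abc}\big(\tau^a_{ij}b^b_ib'^c_j\big)_s. \tag{4.4}$$

Full symmetrisation changes nothing here, since the difference would be a colour singlet linear in $\rho$. Therefore

$$\Delta=\frac{g^4}{2\pi^2}\Theta-\frac{g^2}{\pi}\int_z\hat b^a_ib^a_i-\frac{g^4}{4\pi^2}\int_{z,z'}\Big[N_c\int_+\frac{d\xi}{\eta}\phi^a_{ij}\phi^a_{ij}+\frac{T_Fn_f}{2}\int_0^1d\xi\,\mathrm{tr}_\sigma\chi^a\chi^{a\dagger}\Big]. \tag{4.5}$$

The phase has the same kernel as the cubic term of (4.1). In [10] this was obtained for $d=2$ by requiring a Berry connection in $\rho$ to vanish.

### 4.3 The NLO JIMWLK Hamiltonian Assembled

The cubic terms of (4.1), (4.3) and (4.5) combine into products of the differences $B$ of (2.9). Such a form was used for $d=2$ in [9]. Let $\hat B$ be $B$ with $b\to\hat b$. We obtain the main result:

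$$\boxed{\begin{aligned}H^{NLO}={}&\frac{g^2}{\pi}\int_z\hat B^a_{L,i}B^a_{L,i}-\frac{g^4}{2\pi^2}\int_{z,z'}if^{abc}\Big[\tau^a_{L,ij}B^b_{L,i}B'^c_{L,j}-\tau^a_{R,ij}B^b_{R,i}B'^c_{R,j}\Big]\\&-\frac{g^4}{2\pi^2}\int_{z,z'}\int_+\frac{d\xi}{\eta}\Big[f^{abc}f^{a'b'c'}S^{bb'}S'^{cc'}\phi^a_{L,ij}\phi^{a'}_{R,ij}-\frac{N_c}{2}\big(\phi^a_{L,ij}\phi^a_{L,ij}+\phi^a_{R,ij}\phi^a_{R,ij}\big)\Big]\\&-\frac{g^4n_f}{4\pi^2}\int_{z,z'}\int_0^1d\xi\;\mathrm{tr}_\sigma\Big[\mathrm{tr}\big[t^bSt^aS'^\dagger\big]\chi^a_L\chi^{b\dagger}_R-\frac{T_F}{2}\big(\chi^a_L\chi^{a\dagger}_L+\chi^a_R\chi^{a\dagger}_R\big)\Big].\end{aligned}} \tag{4.6}$$

The functions are given in (3.15)–(3.18). No expansion in $\epsilon$ or $1/N_c$ has been made, and colour neutrality has not been used.

### 4.4 Checks

• ***Renormalisation***

Write

$$g^2=16\pi^2a_s\Big(\frac{\mu^2e^{\gamma_E}}{4\pi}\Big)^\epsilon\Big(1-\frac{a_s\beta_0}{\epsilon}\Big),\qquad \beta_0=\tfrac{11}3N_c-\tfrac43T_Fn_f.$$

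Since $2\gamma(0)=\beta_0$, the first term of (4.6) has the pole $(2a_s\beta_0/\epsilon)H^{LO}$.

The last two lines are singular at $Z\to0$, where $\int_Ze(Z)^2\to1/(4\pi\epsilon)$. After angular averaging, the coefficients of $e(Z)^2\,b_L\cdot b_R$ are $\int_+d\xi\,(1-\eta)^2/\eta=-11/6$ and $\int d\xi\,2(1-2\eta)=4/3$. These give $-(a_s\beta_0/\epsilon)H^{LO}$. The sum of the two poles is cancelled by the coupling counterterm.

• ***Two dimensions***

For $d=2$ we have $I(v)=v$, and

$$\frac{(2\pi)^2\phi_{ij}}{\eta}=\frac1M\Big[\frac{X^2-X'^2}{2Z^2}\delta_{ij}+\frac{X_iX'_j}{2\xi X^2}-\frac{X_iX'_j}{2\bar\xi X'^2}-\frac{Z_iX'_j}{\xi Z^2}-\frac{X_iZ_j}{\bar\xi Z^2}\Big]. \tag{4.7}$$

Equations (4.1) and (4.2) then have the integrands from which [10] obtains $K_{JSSJ}$ and $K_{q\bar q}$. The integral of (4.7) gives the three-line kernel of [7,8]; see (5.5). Our generators (2.7) have the opposite overall sign to those in the commutation relations of [10], which affects only the cubic terms.

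The expansion

$$2\gamma(\epsilon)=\beta_0+\epsilon\Big[\Big(\frac{67}9-\frac{\pi^2}3\Big)N_c-\frac{20}9T_Fn_f\Big]+O(\epsilon^2)$$

reproduces the kernel $K'_{JSJ}$ of [10].

• ***All orders in $\epsilon$***

For a singlet dipole of size $r$, $\mathcal N$ is the expectation value of two half-infinite light-like Wilson lines. We should therefore find $\ln\mathcal N=-2\mathcal D\,\delta Y$, with $\mathcal D$ the bare rapidity anomalous dimension.

The phase $\Theta$ vanishes for two sources. The other terms of (4.5) are integrated in appendix C. With $a_0=g^2/16\pi^2$, the result is

$$\mathcal D=-2C_Fa_0\,\Gamma(-\epsilon)(\pi r^2)^\epsilon+2C_Fa_0^2\,\Gamma(-\epsilon)^2(\pi r^2)^{2\epsilon}\,\hat\gamma(\epsilon),$$
$$\hat\gamma=\frac{N_c(11-7\epsilon)-4T_Fn_f(1-\epsilon)}{2(1-2\epsilon)(3-2\epsilon)}+N_c\big[2\psi(1-2\epsilon)-2\psi(1-\epsilon)+\psi(1+\epsilon)-\psi(1)\big]. \tag{4.8}$$

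The covariant calculation of [19], as quoted in section 6.2.1 of [14], has in place of $\hat\gamma$

$$N_c\big[2\psi(-2\epsilon)-2\psi(-\epsilon)+\psi(\epsilon)+\gamma_E\big]+\frac{1-\epsilon}{(1-2\epsilon)(3-2\epsilon)}\Big[\frac{3(4-3\epsilon)}{2\epsilon}N_c-n_f\Big].$$

The two expressions are identical, by $\psi(1+x)=\psi(x)+1/x$. In particular, the $\epsilon^2$ coefficient of $2\hat\gamma$ is the known constant $(\frac{404}{27}-14\zeta_3)N_c-\frac{112}{27}T_Fn_f$. This result was not an input, so it tests the loop correction and both two-parton states at every order in $\epsilon$.

## 5 Non-Conformal Terms at Three Loops

### 5.1 The Critical Dimension

In this section $H=\sum_na_s^nH_n$ is renormalised and acts on colour singlets. Parts of a kernel that are independent of one source position can then be dropped. We put $\mu_b^2=\mu^2e^{2\gamma_E}/4$ and include a factor $\Gamma(1-\epsilon)(\pi/\mu_b^2)^\epsilon$ in each integral over $z$ or $z'$. Define

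$$\mathsf B_L^a(x,z)=J_L^a(x)-S^{ab}(z)J_R^b(x),\qquad Q[h]=\int_{x,y,z}h(x,y;z)\,\mathsf B^a_L(x,z)\mathsf B^a_L(y,z),$$
$$m(x,y;z)=\frac{(x-y)^2}{X^2Y^2},\qquad m_\epsilon=m\Big(\frac{\mu_b^2}{m}\Big)^\epsilon,$$

where $Y=z-y$, and $\mathsf B_R$ is defined as in (2.9). The operator $K_1=-Q[m_\epsilon]/\pi$ is conformally invariant in $d$ dimensions. Expanding (2.9) gives $H_1=K_1+\epsilon\mathcal R_1$, where at $\epsilon=0$

$$\mathcal R_1=-\frac1\pi Q[r],\qquad r(x,y;z)=m\ln\big(\mu_b^2(x-y)^2\big)+\Big(\frac1{X^2}-\frac1{Y^2}\Big)\ln\frac{X^2}{Y^2}. \tag{5.1}$$

This is the running-coupling term of [5], in agreement with [15].

The rapidity cutoff also breaks conformal symmetry. At NLO this is repaired by a similarity transformation [9,20] with generator

$$U_1=-\frac1{2\pi}Q\big[m_\epsilon\ln(m/\mu_0^2)\big],$$

where $\mu_0$ is an arbitrary fixed scale. For $d=2$, the combination $H_2+[U_1,H_1]-\beta_0\mathcal R_1$ is a conformally invariant operator $K_2$. Choosing an invariant extension of $K_2$ to $d$ dimensions defines $\mathcal R_2$ through

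$$H_2+[U_1,H_1]=K_2+\beta_0\mathcal R_1+\epsilon\mathcal R_2. \tag{5.2}$$

**Assumption.** At $\epsilon_*=-\beta_0a_s-\beta_1a_s^2-\dots$, there is a generator $U=a_sU_1+a_s^2U_2+\dots$ for which $e^UHe^{-U}$ is conformally invariant through order $a_s^3$.

This is the symmetry underlying [14–16]. We do not prove it here.

At $\epsilon=\epsilon_*$, the non-invariant terms of the first two orders add up to

$$a_s(\epsilon+a_s\beta_0)\mathcal R_1+a_s^2\epsilon\,\mathcal R_2=-a_s^3(\beta_1\mathcal R_1+\beta_0\mathcal R_2)+O(a_s^4).$$

The three-loop term must cancel them. Hence, in $d=2$ and in the scheme defined by $U$,

$$H_3^U=K_3+\beta_1\mathcal R_1+\beta_0\mathcal R_2, \tag{5.3}$$

with $K_3$ conformally invariant. We now compute the terms of $\mathcal R_2$ that are cubic in $J$. The symbol $\doteq$ denotes equality up to terms of lower degree in $J$.

### 5.2 Computation of the Cubic Kernel

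Put $W=z-w$, $W'=z'-w$, $Y'=z'-y$ and $\lambda=\ln(W^2/W'^2)$. Introduce

$$O=if^{abc}\big[J^a_L(w)\,\mathsf B^b_L(x,z)\,\mathsf B^c_L(y,z')-(L\to R)\big],$$

which is odd under $(x,z)\leftrightarrow(y,z')$. Below, $\int$ runs over all five points. From (4.6),

$$H_2\doteq-\frac2{\pi^2}\int O\,(k_0+\epsilon k_1)+O(\epsilon^2),$$
$$k_0=\frac{4X_iY'_j}{X^2Y'^2}\,\tau^{(0)}_{ij},\qquad k_1=\frac{4X_iY'_j}{X^2Y'^2}\Big[\tau^{(1)}_{ij}+\tau^{(0)}_{ij}\ln(\mu_b^4X^2Y'^2)\Big]. \tag{5.4}$$

Here $\tau^{(0)}+\epsilon\tau^{(1)}$ is the expansion of $\tau$ for a source at $w$, divided by $[\Gamma(1-\epsilon)\pi^\epsilon\mu_b^{-2\epsilon}/2\pi]^2$. Appendix D gives

$$\tau^{(0)}_{ij}=\lambda\Big[\frac{\delta_{ij}}{2Z^2}-\frac{W_iW'_j}{W^2W'^2}+\frac{Z_iW'_j}{Z^2W'^2}-\frac{W_iZ_j}{W^2Z^2}\Big], \tag{5.5}$$

$$\begin{aligned}\tau^{(1)}_{ij}={}&\frac{\lambda\,\delta_{ij}}{2Z^2}\ln\big(\mu_b^4Z^2|W||W'|\big)-\frac{\lambda\,W_iW'_j}{W^2W'^2}\ln\big(\mu_b^4W^2W'^2\big)\\&+\frac{Z_iW'_j}{Z^2W'^2}\Big[\lambda\ln\big(\mu_b^4W'^2|Z||W|\big)-(Z\cdot W')\,C\Big]\\&-\frac{W_iZ_j}{W^2Z^2}\Big[\lambda\ln\big(\mu_b^4W^2|Z||W'|\big)-(Z\cdot W)\,C\Big].\end{aligned} \tag{5.6}$$

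The function $C=\int_0^1\frac{d\xi}{R^2}\ln\frac{M}{\eta Z^2}$, with $R$ and $M$ built from $W$ and $W'$, is the massless one-loop triangle function.

On singlets, $k_0$ may be replaced by $\lambda\sum_n\sigma_nP_n$ (appendix D), with the following entries.

| $n$ | $\sigma_n$ | $P_n$ | $\ell_n$ |
|---|---|---|---|
| 1 | $+$ | $m(z',x;z)\,m(w,y;z')$ | $\ln[m(w,y;z')/m(z',x;z)]$ |
| 2 | $+$ | $m(w,x;z)\,m(z,y;z')$ | $\ln[m(z,y;z')/m(w,x;z)]$ |
| 3 | $-$ | $m(w,x;z)\,m(w,y;z')$ | $\ln[m(w,y;z')/m(w,x;z)]$ |
| 4 | $-$ | $(x-y)^2/(X^2Z^2Y'^2)$ | $\ln[X^2Y^2/(X'^2Y'^2)]$ |

Each $P_n^{1-\epsilon}d^dz\,d^dz'$ is conformally invariant, and each $\lambda-\ell_n/2$ is the logarithm of a product of powers of cross-ratios. We may therefore choose

$$K_2\doteq-\frac2{\pi^2}\int O\sum_n\sigma_nP_n\Big(\frac{\mu_b^4}{P_n}\Big)^\epsilon\Big(\lambda-\frac{\ell_n}2\Big). \tag{5.7}$$

By (D.1) and the antisymmetry of $O$, the terms $\ell_1,\ell_2,\ell_3$ in (5.7) are exactly $[U_1,K_1]$. The term $\ell_4$ is independent of $w$ and drops out. This verifies the cubic part of (5.2) at $\epsilon=0$.

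At first order in $\epsilon$, two contributions remain: the difference between (5.4) and the $\lambda$ terms of (5.7), and the commutator $[U_1,\mathcal R_1]$. With $\tilde m=m\ln(m/\mu_0^2)$, they give

$$\boxed{\begin{aligned}\mathcal R_2\doteq-\frac2{\pi^2}\int O\,\Big\{&k_1+\lambda\sum_n\sigma_nP_n\ln\frac{P_n}{\mu_b^4}\\&+\big[r(w,x;z)-r(z',x;z)\big]\tilde m(w,y;z')-r(w,x;z)\,\tilde m(z,y;z')\Big\}.\end{aligned}} \tag{5.8}$$

Under the stated assumption, $\beta_0$ times (5.8) is the entire cubic part of $H_3^U-K_3$ at finite $N_c$. Moreover, (5.3) shows that the terms quartic in $J$ have no non-conformal part in this scheme. A different invariant extension in (5.7) only moves invariant terms between $K_3$ and $\mathcal R_2$.

## A Integrals and Fourier Transformations

For $\alpha>0$,

$$\int_{p,q}e^{ip\cdot X+iq\cdot Y}\frac{p^iq^j}{q^2(p^2+\alpha q^2)}=-e_i(X)e_j(Y)\,I\Big(\frac{Y^2}{Y^2+\alpha X^2}\Big), \tag{A.1}$$

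$$\int_{p,q}\frac{e^{ip\cdot X+iq\cdot Y}}{p^2+\alpha q^2}=\frac{\alpha^{\nu-1}\,\Gamma(d-1)}{4\pi^d(Y^2+\alpha X^2)^{d-1}}. \tag{A.2}$$

To prove (A.1), write the inverse denominator as $\int_0^\infty dt\int_{\alpha t}^\infty dt'\,e^{-tp^2-t'q^2}$ and do the Gaussian integrals. With $y=X^2/4t$ and $y'=Y^2/4t'$, the result is

$$-\frac{e_i(X)e_j(Y)}{\Gamma(\nu)^2}\int dy\,dy'\,(yy')^{\nu-1}e^{-y-y'}$$

over the region $y'/y<Y^2/(\alpha X^2)$. Integrating over $y+y'$ gives $I$. Equation (A.2) follows in the same way with one parameter.

For $\Phi^v$ and $\Xi$ we use the variables $(\kappa,k)$, which are conjugate to $(Z,R)$, with $\alpha=\eta$. For $\Phi^s$ we use $(\bar\xi p^2-\xi q^2)/D=2\bar\xi p^2/D-1$ and $\alpha=\xi/\bar\xi$. Equations (3.18) and (4.8) use

$$\int_k\frac{e^{ik\cdot X}}{(k^2)^\beta}=\frac{\Gamma(\nu-\beta)}{4^\beta\pi^\nu\Gamma(\beta)}\,(X^2)^{\beta-\nu}.$$

At fixed $k$, the loop integrals are

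$$\int\frac1D=\Pi\eta^{-\epsilon},\qquad \int\frac1{D^2}=\frac{\epsilon\Pi}{k^2}\eta^{-1-\epsilon},\qquad \int\frac1{p^2q^2}=-\frac{2c_\epsilon\Pi}{k^2}, \tag{A.3}$$

$$\int\frac1{q^2D}=\frac{\Pi F(\bar\xi)}{\bar\xi k^2},\qquad \int\frac1{D'}=\Pi\,\xi^{\epsilon-1}\bar\xi^{-\epsilon},\qquad \int\frac1{q^2D'}=\frac{\Pi\,\xi^{2\epsilon}F(\xi)}{k^2}. \tag{A.4}$$

The first and last integrals in (A.4) follow from one Feynman parameter $x$. The effective masses are $x\bar\xi(1-x\bar\xi)k^2$ and $x(1/\xi-x)k^2$. Finally,

$$\int_0^1\frac{d\xi}{D}=\frac{\ln(p^2/q^2)}{p^2-q^2},\qquad \int_+\frac{d\xi}{\eta}\frac{\bar\xi}{D}=\frac{\ln(p^2/q^2)}{p^2},\qquad \int_+\frac{d\xi}{\eta}\frac{\xi}{D}=-\frac{\ln(p^2/q^2)}{q^2}. \tag{A.5}$$

## B Supplement for Section 3

• ***Contractions***

For absorption, $\kappa=k-\xi q$ and $l=q-k$. Substitution in (3.4) gives

$$2l^j\Big(\Phi_{ij}+\frac{k^il^j}{2k^2l^2}\Big)=\frac{\bar\xi\,[q^2+\bar\xi(k^2-l^2)]\,k^i+\xi\,[\bar\xi k^2+(1+\xi)l^2]\,q^i}{q^2D'}. \tag{B.1}$$

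For merging,

$$\mathcal X^i\equiv V^i_{mn}p^mq^n=(p\cdot q)(\bar\xi q-\xi p)^i-\frac{\bar\xi}{\xi}p^2q^i+\frac{\xi}{\bar\xi}q^2p^i, \tag{B.2}$$

$$V^i_{mn}V^r_{mn}=d\,\kappa^i\kappa^r+\kappa^2\delta^{ir}\big(\xi^{-2}+\bar\xi^{-2}\big),\qquad \mathrm{tr}_\sigma G^{i\dagger}G^r=2\kappa^2\delta^{ir}-8\eta\,\kappa^i\kappa^r. \tag{B.3}$$

• ***Transverse loops***

The commutator part of the instantaneous term in (3.10) is scaleless. Relative to $u^i\rho^a$, the remaining one-$\rho$ part of (3.10) is

$$\frac{g^2N_c}{2\pi k^2}\int\frac{d\xi}{\eta}\int_pk^iV^i_{mn}\Phi_{mn}.$$

By (B.3) and $\int\kappa^2/D=-\eta^{1-\epsilon}k^2\Pi$, the term $\Phi^v$ contributes $-k^2\Pi\,\eta^{-\epsilon}(1-\eta)^2$ to the inner integral. The same steps turn (3.11) into $A_q$.

By the symmetry of the two gluons, $\Phi^s$ contributes $\int k\cdot\mathcal X/(\omega D)$, where $\omega=q^2/\bar\xi$. Terms in the numerator proportional to $D$ are scaleless. We may thus set $p^2=-\xi\omega$, which gives

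$$4k\cdot\mathcal X=sk^4+(3-s^2)k^2\omega+s\omega^2.$$

Using (A.4) and $\int\omega/D=sk^2\Pi\eta^{-\epsilon}$, the integral is $\frac14k^2\Pi\,[sF(\bar\xi)+3\eta^{-\epsilon}]$. The two gluon terms add up to $A_1+A_2$.

The commutator part of (3.9), relative to $u^i\rho^a$, is

$$-\frac{g^2N_c}{4\pi}\int\frac{d\xi}{\bar\xi}\int_l\frac{k\cdot l}{q^2D'}.$$

Up to a multiple of $D'$, we have $2k\cdot l=q^2+sk^2/\xi$. Then (A.4) gives $A_3$.

• ***Longitudinal integrals***

The integrals $A_1$ and $A_q$ are Euler beta functions. For the other two we take $-\frac12<\epsilon<0$ and continue analytically afterwards.

In $A_2$, use $s/\eta=d\ln\eta/d\xi$ and integrate by parts:

$$4A_2=-2c_\epsilon L-\partial_\epsilon F(1)=-2c_\epsilon L+2\partial_\epsilon c_\epsilon.$$

In $A_3$, insert a factor $\xi^\alpha$ and continue each term to $\alpha=0$. This is legitimate because the sum converges at $\xi=0$. The first term gives $\int\xi^{\epsilon-1}\bar\xi^{-\epsilon-1}=0$. In the second, write $s/\eta=1/\xi-1/\bar\xi$. Integration by parts gives $\int\xi^{2\epsilon-1}F=-c_\epsilon/\epsilon$.

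For the last piece, interchange the $\xi$ integral with the $y$ integral that defines $F$, and use

$$\int_y^{1-e^{-L}}\frac{\xi^{2\epsilon}d\xi}{\bar\xi}=L+\psi(1)-\psi(1+2\epsilon)-\sum_{n\ge0}\frac{y^{n+1+2\epsilon}}{n+1+2\epsilon}.$$

The series integrates to

$$\epsilon\,\Gamma(-\epsilon)\sum_{n\ge0}\frac{\Gamma(n+1+\epsilon)}{n!\,(n+1+2\epsilon)}=\epsilon\,\Gamma(-\epsilon)^2\,\Gamma(1+2\epsilon)=\frac{2\pi c_\epsilon}{\sin2\pi\epsilon}.$$

Therefore

$$-\frac{4A_3}{c_\epsilon}=2\big[L+\psi(1)-\psi(1+2\epsilon)\big]-\frac1\epsilon+\frac{2\pi}{\sin2\pi\epsilon}.$$

The reflection formula for $\psi$ turns this into (3.14).

## C Supplement for Section 4

We need $\int_\kappa\Phi_{ij}\Phi_{ij}$, symmetrised in $\xi\leftrightarrow\bar\xi$. The two squares follow from $(\Phi^s)^2=1/(4p^2q^2)-\eta/D^2$ and from (B.3). Up to scaleless terms, the cross term is equivalent to

$$\frac{2\eta}{k^2\omega D^2}\Big[\frac{\omega(3k^2+s\omega)}{4}-\frac{D}{4\eta}\big((2-\xi)k^2+2(1-\xi^2)\omega\big)\Big].$$

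In units of $\Pi/k^2$, (A.3) and (A.4) then give

$$\begin{aligned}(\Phi^s)^2&\to-\tfrac12c_\epsilon-\epsilon\,\eta^{-\epsilon},\\(\Phi^v)^2&\to(1-\epsilon)\,\eta^{-\epsilon}\big[(1-\eta)^2+\tfrac12\epsilon\,\eta s^2\big],\\2\Phi^s\Phi^v&\to\tfrac34c_\epsilon-\tfrac14sF(\bar\xi)+\eta^{-\epsilon}\big(2\epsilon-\tfrac34-2\epsilon\eta\big).\end{aligned}$$

Their sum is

$$\tfrac14c_\epsilon-\tfrac14\big[sF(\bar\xi)-\eta^{-\epsilon}\big]+\eta^{1-\epsilon}\big[-2+\tfrac12\epsilon(1-\epsilon)+(1-\epsilon)(1-2\epsilon)\eta\big].$$

The integral (3.6) of this expression is $-(A_1+A_2)|_{L=0}$. For quarks, in the same units,

$$\int d\xi\int_\kappa\mathrm{tr}_\sigma\Xi\Xi^\dagger\to\int d\xi\,\eta^{-\epsilon}\big[2(1-\epsilon)-4(1-2\epsilon)\eta\big]=2A_q.$$

Equation (4.5) now gives, for a dipole,

$$\ln\mathcal N=-\delta Y\int_k\rho^a(-k)\rho^a(k)\,\frac{g^2}{2\pi k^2}\Big[1+\frac{g^2}{2\pi}c_\epsilon\Pi\,\hat\gamma\Big],$$

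with $c_\epsilon\hat\gamma=N_c(A_1+A_2+2A_3)|_{L=0}-T_Fn_fA_q$. Inserting $\rho^a(-k)\rho^a(k)=2C_F(1-\cos k\cdot r)$ yields (4.8).

## D Supplement for Section 5

• ***The commutator***

Let $h$ and $h'$ be symmetric in the two source positions. Define

$$\alpha^a_h(w)=\frac{\partial Q[h]}{\partial J_L^a(w)}=2\int_{x,z}h(w,x;z)\,\mathsf B^a_L(x,z).$$

By (2.7), left rotations make three contributions to the cubic part of $[Q[h],Q[h']]$.

- The algebra of the $J_L$ gives $\int_wif^{abc}J_L^a(w)\,\alpha_h^b(w)\,\alpha_{h'}^c(w)$.
- The action on $S(z')$ gives $-2\int if^{abc}J^a_L(w)\,\alpha_h^b(z')\,h'(w,y;z')\,\mathsf B_L^c(y,z')$. Here $SJ_R$ was replaced by $-\mathsf B_L$, because the difference vanishes by the symmetry of $h'$.
- The third contribution is minus the second, with $h\leftrightarrow h'$.

Right rotations give the same terms with the opposite sign. Thus

$$[Q[h],Q[h']]\doteq4\int O\,\Big\{\big[h(w,x;z)-h(z',x;z)\big]h'(w,y;z')-h(w,x;z)\,h'(z,y;z')\Big\}. \tag{D.1}$$

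• ***The kernel $k_0$ on singlets***

Use $2X\cdot Y'=X'^2+Y^2-Z^2-(x-y)^2$ and

$$\frac{2X\cdot W}{X^2W^2}=\frac1{X^2}+\frac1{W^2}-m(w,x;z),$$

together with the analogous identities for $X\cdot Z$, $Y'\cdot W'$ and $Y'\cdot Z$. Drop the terms independent of $x$ or of $y$. All terms with fewer than two factors of $m$ then cancel, except $-P_4$. This leaves $k_0\to\lambda(P_1+P_2-P_3-P_4)$.

• ***Expansion of $\tau$***

The first term of (3.16) is an odd function of $\ln(\xi W^2/\bar\xi W'^2)$, running from $\frac12$ to $-\frac12$ times $e_i(W)e_j(W')$. Its integral (3.6) is therefore $-\lambda\,e_i(W)e_j(W')$ for every $d$.

For the other terms, put $v=R^2/M$ and $\bar v=\eta Z^2/M$, and use

$$I(v)=v-\epsilon\,(v\ln v-\bar v\ln\bar v)+O(\epsilon^2).$$

Their contribution to $\phi/\eta$, normalised as in (5.4), is

$$\frac{1+\epsilon\ln(\mu_b^4Z^2M)}{Z^2M}\Big[\frac{W^2-W'^2}{2}\delta_{ij}-\frac{Z_iW'_j}{\xi}-\frac{W_iZ_j}{\bar\xi}\Big]+\epsilon\ln\bar v\,\Big[\frac{\delta_{ij}}{2Z^2}\frac{d\ln v}{d\xi}-\frac{\bar\xi Z_iW'_j+\xi W_iZ_j}{MR^2}\Big].$$

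At order $\epsilon^0$, (A.5) gives (5.5). At order $\epsilon$, the $\delta_{ij}$ terms are elementary. In particular $\int\ln\bar v\,d\ln v=0$, because $v=1$ at both ends.

Let $\mathrm{Li}=\mathrm{Li}_2(1-W^2/W'^2)$. The first bracket contributes

$$-\lambda\ln(\mu_b^4Z^2W'^2)-\mathrm{Li}-\tfrac12\lambda^2$$

to the coefficient of $-Z_iW'_j/(Z^2W'^2)$. For the second bracket, use

$$\frac{\bar\xi\,Z^2W'^2}{MR^2}=\frac12\frac{d}{d\xi}\ln\frac Mv-\frac{Z\cdot W'}{R^2},\qquad \int\ln\bar v\,d\ln M=\lambda\ln\frac{Z^2}{W'^2}+2\,\mathrm{Li}.$$

It contributes $\frac12\lambda\ln(Z^2/W'^2)+\mathrm{Li}+(Z\cdot W')\,C$. The dilogarithms cancel in the sum. The coefficient of $W_iZ_j$ follows from the antisymmetry of $\tau$, which completes (5.6).
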